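# A short proof of the Lutz–Nevo theorem on flag complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lutz and Nevo showed that two PL homeomorphic flag complexes are connected by edge subdivisions and their inverses, through flag complexes. We give a short constructive proof. It rests on one observation: if $K'$ is a stellar subdivision of an arbitrary complex $K$, then the barycentric subdivisions of $K$ and $K'$ both arise from one explicit flag complex by edge subdivisions.

## 1. Introduction

Complexes are finite abstract simplicial complexes, considered up to isomorphism. They need not be pure. A complex is *flag* if every clique of its graph is a face.

Let $\sigma$ be a nonempty face of $K$ and $v$ a new vertex. The *stellar subdivision* of $K$ at $\sigma$ is

$$K_\sigma=\{\tau:\ \sigma\not\subseteq\tau,\ \tau\in K\}\ \cup\ \{\tau\cup\{v\}:\ \sigma\not\subseteq\tau,\ \tau\cup\sigma\in K\}. \tag{1}$$

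Equivalently, each facet $F\supseteq\sigma$ is replaced by the facets $(F\setminus\{x\})\cup\{v\}$ for $x\in\sigma$, and the other facets are kept. If $|\sigma|=1$, this only renames a vertex. If $|\sigma|=2$, it is an *edge subdivision*.

We write $K\to L$ if $L$ is obtained from $K$ by a finite, possibly empty, sequence of edge subdivisions. We write $\operatorname{sd}K$ for the barycentric subdivision.

**Theorem A** (Lutz–Nevo [LN, Theorem 1.2]). *Two flag complexes are PL homeomorphic if and only if they can be connected by a sequence of edge subdivisions and their inverses in which every complex is flag.*

### Previous work

Theorem A refines the following classical result.

**Alexander's theorem** ([Al, Theorem 15:1]; see [Li, Theorem 4.5]). *Two complexes are PL homeomorphic if and only if they can be connected by stellar subdivisions and their inverses.*

Alexander also showed that subdivisions at edges suffice [Al, Corollary 10:2d]. Adiprasito and Pak [AP] showed that PL homeomorphic complexes have a common iterated stellar subdivision. Neither refinement controls flagness, and we use neither.

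The only earlier proof of Theorem A that I know is the original one. Starting from Alexander's theorem, it has three stages.

1. It proves $K\to\operatorname{sd}K$, using a depth-first search of the face poset and a geometric induction.
2. It deduces that PL homeomorphic complexes are connected by edge subdivisions and their inverses.
3. It repeatedly rewrites such a sequence to remove its non-flag terms. This uses an invariant that counts missing faces, a lexicographic induction, and a case analysis for exchanging two subdivisions.

The invariant in stage 3 does not behave as stated in [LN]; see Section 4.

### What is new

We replace stages 2 and 3 by the following statement, which to my knowledge is new.

**Theorem B.** *For every complex $K$ and every nonempty face $\sigma$, there is a flag complex $M$ such that*

$$\operatorname{sd}K\ \leftarrow\ M\ \to\ \operatorname{sd}K_\sigma .$$

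To obtain $M$, one barycentrically subdivides the simplex $\sigma$ and, separately, the subcomplex induced on the remaining vertices. Both arrows, and also stage 1, are instances of a single lemma on shuffling two chains.

Each stellar move is thus converted into flag moves independently of all the others. The proof needs no invariant, no exchange relations and no termination argument.

Its only outside input is Alexander's theorem in the basic form above, which is also the starting point of [LN]. The proof is complete in Sections 2 and 3. An optional appendix recalls a proof of Alexander's theorem itself.

## 2. Subdividing block by block

The first lemma is well known [Ga, Vo, LN].

**Lemma 1.** *If $K$ is flag and $K\to L$, then $L$ is flag.*

*Proof.* We may assume $L=K_\sigma$ for an edge $\sigma$. Let $Q$ be a clique of $L$. By (1), $\tau=Q\setminus\{v\}$ is a clique of $K$, hence a face of $K$, and $\sigma\not\subseteq\tau$. If $v\notin Q$, this gives $Q\in L$. If $v\in Q$, then $\{x\}\cup\sigma\in K$ for every $x\in\tau$. So $\tau\cup\sigma$ is a clique of $K$, hence a face, and again $Q\in L$. ∎

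**Definition.** Let $K$ be any complex, and partition its vertex set $V$ into *blocks* $A_1,\dots,A_k$, some possibly empty. The vertices of the complex $\operatorname{sd}(K;A_1,\dots,A_k)$ are the nonempty faces of $K$ contained in a block. A set $C$ of these vertices is a face if

- **(i)** for each block, the members of $C$ contained in it form a chain under inclusion, and
- **(ii)** the union $\bigcup C$ is a face of $K$.

The partition into singletons gives $K$ itself. The partition with one block gives $\operatorname{sd}K$.

**Lemma 2.** *For any complex $K$ and any partition into two blocks, $\operatorname{sd}(K;A,B)$ is flag.*

*Proof.* A clique $C$ satisfies (i), so it consists of a chain in $A$ and a chain in $B$. Hence $\bigcup C$ is the union of at most two members of $C$, the tops of these chains. Those members form a face because $C$ is a clique, so $\bigcup C\in K$. ∎

**Lemma 3.** *Let $\sigma\in K$ with $|\sigma|\ge2$, and put $R=V\setminus\sigma$. Then*

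$$\operatorname{sd}(K;\sigma,R)\ \cong\ \operatorname{sd}(K_\sigma;\sigma,\{v\},R).$$

*Proof.* The two complexes have the same vertices, except that the vertex $\sigma$ on the left is replaced by $\{v\}$ on the right. We match these two. Neither affects condition (i), since $\sigma$ contains every other vertex in its block and $\{v\}$ is alone in its block.

Let $C$ be a set of common vertices satisfying (i), and put $\tau=\bigcup C$. A chain of proper subsets of $\sigma$ does not cover $\sigma$, so $\sigma\not\subseteq\tau$. By (1),

$$\tau\in K\iff\tau\in K_\sigma,\qquad\qquad \tau\cup\sigma\in K\iff\tau\cup\{v\}\in K_\sigma .$$

So condition (ii) agrees on the two sides, both for $C$ and for $C$ with the matched vertex added. ∎

**Lemma 4.** *Two blocks can be merged by edge subdivisions:*

$$\operatorname{sd}(K;A,B,A_3,\dots,A_k)\ \to\ \operatorname{sd}(K;A\cup B,A_3,\dots,A_k).$$

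*Consequently, $\operatorname{sd}(K;A_1,\dots,A_k)\to\operatorname{sd}K$ for every partition. In particular, $K\to\operatorname{sd}K$.*

*Proof.* List the edges $\{\alpha,\beta\}$ of the left complex with $\alpha\subseteq A$ and $\beta\subseteq B$, in order of nonincreasing $|\alpha\cup\beta|$. Subdivide them in this order, naming each new vertex $\alpha\cup\beta$. This is possible because subdividing an edge destroys no other edge. The names are distinct and previously unused.

We follow the facets. For any partition, a facet is given by a facet $F$ of $K$ together with a maximal chain of nonempty subsets of $F\cap P$ for each block $P$. So a facet of the left complex has the form

$$S\ \cup\ \{\alpha_1\subset\dots\subset\alpha_p\}\ \cup\ \{\beta_1\subset\dots\subset\beta_q\},$$

where the two displayed chains are maximal in $F\cap A$ and $F\cap B$, and $S$ consists of the chains in the other blocks.

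At every stage, each facet descended from this one has the form

$$N\cup\{\alpha_1,\dots,\alpha_i\}\cup\{\beta_1,\dots,\beta_j\},$$

where $N$ consists of $S$ and new vertices. Indeed, if $i,j\ge1$, the earliest listed edge in such a facet is $\{\alpha_i,\beta_j\}$. Subdividing it replaces the facet by two. In both, $\alpha_i\cup\beta_j$ is added to $N$; in one $i$ drops by one, and in the other $j$ does. If $i=0$ or $j=0$, the facet contains no listed edge and never changes again.

Put $\alpha_0=\beta_0=\emptyset$. The final descendants are therefore the sets

$$S\ \cup\ \{\alpha_i\cup\beta_j:\ (i,j)\in\gamma,\ (i,j)\ne(0,0)\},$$

where $\gamma$ runs over all paths from $(p,q)$ to $(0,0)$ that lower one coordinate by one at each step.

Along such a path, the nonempty sets $\alpha_i\cup\beta_j$ form a maximal chain in $F\cap(A\cup B)$. Conversely, every maximal chain in $F\cap(A\cup B)$ arises in this way, from the two chains formed by its nonempty intersections with $A$ and with $B$. So the final facets are exactly the facets of the right complex. ∎

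## 3. Proofs of the theorems

*Proof of Theorem B.* If $|\sigma|=1$, take $M=\operatorname{sd}K$. Otherwise put $R=V\setminus\sigma$ and, using Lemma 3, take

$$M=\operatorname{sd}(K;\sigma,R)\cong\operatorname{sd}(K_\sigma;\sigma,\{v\},R).$$

By Lemma 2, $M$ is flag. Lemma 4 applied to the first description gives $M\to\operatorname{sd}K$. Applied to the second, it gives $M\to\operatorname{sd}K_\sigma$. ∎

*Proof of Theorem A.* Edge subdivisions preserve the PL type, which gives the "if" direction.

Conversely, let $K$ and $L$ be PL homeomorphic flag complexes. Alexander's theorem gives complexes $K=K_0,K_1,\dots,K_t=L$ such that in each consecutive pair, one is a stellar subdivision of the other. By Theorem B, and Lemma 4 at the two ends, there are flag complexes $M_1,\dots,M_t$ with

$$K\to\operatorname{sd}K_0\leftarrow M_1\to\operatorname{sd}K_1\leftarrow M_2\to\ \cdots\ \leftarrow M_t\to\operatorname{sd}K_t\leftarrow L. \tag{2}$$

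Every arrow starts at a flag complex. By Lemma 1, every complex along every arrow is flag. ∎

## 4. Remarks

**An example.** Let $K$ be the boundary of a tetrahedron and $\sigma$ a triangle. Neither $K$ nor $K_\sigma$ is flag. Here $M$ is the suspension of a hexagon. Six edge subdivisions turn it into $\operatorname{sd}K$, and twelve turn it into $\operatorname{sd}K_\sigma$.

**Two by-products.** Suppose each $K_i$ has at most $n$ nonempty faces. Each arrow in (2) ends at a complex with at most $n$ vertices, and each edge subdivision adds one vertex. So (2) uses at most $2(t+1)n$ moves, and all its complexes have at most $n$ vertices. Also, (2) exists whether or not $K$ and $L$ are flag, so it reproves Alexander's result that edges suffice.

**Related constructions.** The complexes $\operatorname{sd}(K;A_1,\dots,A_k)$ are examples of the nested set complexes of Feichtner and Kozlov [FK]. Subdividing in order of decreasing size is standard in that theory [FM]. Volodin [Vo] used it to relate flag nestohedra by truncations dual to edge subdivisions. Lemma 4 is a variant of his argument, proved here directly, and its special case $K\to\operatorname{sd}K$ is [LN, Proposition 3.1]. The new step is the combination of Lemmas 2 and 3: two blocks already force flagness, and a suitable pair of blocks absorbs any given stellar subdivision.

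**The invariant in the original proof.** Let $d(K)$ be the sum of the cardinalities of the minimal nonfaces of $K$ with at least three vertices. Lemmas 5.1 and 5.2 of the arXiv version of [LN] assert that an edge subdivision lowers $d$ if the edge lies in such a nonface, and preserves $d$ otherwise. However, an edge subdivision can duplicate a minimal nonface.

For example, let $K$ have facets $abx$, $aby$, $bxy$. Its only minimal nonface is $axy$. After subdividing $ab$ by $v$, both $axy$ and $vxy$ are minimal nonfaces, and $d$ rises from $3$ to $6$. If we first add edges $ac$ and $bc$, then $ab$ lies in the minimal nonface $abc$, yet $d=6$ both before and after. So the termination argument there needs repair as written. The proof above does not use it.

## Appendix. Alexander's theorem

This appendix is included only for completeness, and no novelty is claimed for it. It is a version of the convex lifting argument of Morelli [Mo] and Włodarczyk [Wł]; see also [IS, §2].

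Let $P\subset\mathbb R^n$ be finite and $w\colon P\to\mathbb R$. A *cell* of $(P,w)$ is the zero set in $P$ of a function $w-f\ge0$ with $f$ affine. These are the cells of the regular subdivision with heights $w$. We use one elementary property of regular subdivisions [DRS, §2.3].

**(R)** *For fixed $w,u$ and all small $\varepsilon>0$, the cells of $(P,w+\varepsilon u)$ are the cells of the pairs $(S,u)$, where $S$ runs over the cells of $(P,w)$.*

If $S$ is affinely independent, then all its subsets are cells of $(S,u)$.

Stellar subdivisions preserve the PL type. Conversely, PL homeomorphic complexes have isomorphic linear subdivisions. So it suffices to connect two geometric complexes $K,L$ with the same underlying set $X\subset\mathbb R^n$.

**Setup.** Choose affine functions $\ell_1,\dots,\ell_m$ such that each simplex of $K$ and of $L$ is defined by some of the inequalities $\ell_i\ge0$. The hyperplanes $\ell_i=0$ cut $X$ into a polyhedral complex $\mathcal C$ refining both $K$ and $L$. Let $P$ be its vertex set.

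For $w\in\mathbb R^P$, the *$K$-cells* of $w$ are the cells of the pairs $(P\cap s,w)$, where $s$ is a simplex of $K$. Let $K(w)$ be the abstract complex of all subsets of $K$-cells. Define $L$-cells and $L(w)$ likewise.

A *circuit* is a minimal affinely dependent set $Z\subseteq P$. Its affine dependence $(\lambda_z)_{z\in Z}$ is unique up to scale, and the signs split $Z$ into nonempty parts $Z_+$ and $Z_-$. Put $\lambda(w)=\sum\lambda_zw(z)$, and call the hyperplane $\lambda(w)=0$ in $\mathbb R^P$ the *wall* of $Z$. Distinct circuits have distinct walls. A $K$-cell of $w$ can contain $Z$ only if $w$ is on the wall of $Z$. Call $w$ *generic* if it is on no wall.

**Step 1: all $K(w)$ with $w$ generic are connected by stellar moves.** Join two generic points by a polygonal path that crosses the walls transversally, one at a time. Between crossings all $K$-cells are affinely independent, so the complex is constant by (R).

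Consider a crossing of the wall of $Z$ at $w$, in a direction $u$, with the sign of $\lambda$ chosen so that $\lambda(u)>0$. If no $K$-cell of $w$ contains $Z$, nothing changes. So assume that one does; in particular, $Z$ lies in a simplex $s'$ of $K$. We claim:

$$\text{every $K$-cell of $w$ that contains $Z_+$ or $Z_-$ contains $Z$.} \tag{3}$$

Let the cell be the zero set of $g=w-f\ge0$ on $P\cap s$. The convex hulls of $Z_+$ and $Z_-$ share a point in the relative interior of $\operatorname{conv}Z$. This point lies in the face $s\cap s'$ of $s'$, so $Z\subset s$. Now $g\ge0$ on $Z$ and $\lambda(g)=0$. Since $g$ vanishes on one of $Z_\pm$, it vanishes on both. This proves (3).

If a $K$-cell $S$ of $w$ contains $Z$, then $Z$ is its only circuit, so $\lambda$ spans its affine dependences. The functions $u-f$ on $S$ are then exactly the functions $g$ with $\lambda(g)=\lambda(u)>0$. Hence the cells of $(S,u)$ are the subsets of $S$ that do not contain $Z_+$. All other $K$-cells of $w$ are affinely independent and, by (3), contain neither $Z_+$ nor $Z_-$. Applying (R) to $u$ and to $-u$ gives

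$$K(w\pm\varepsilon u)=\{\tau\in K(w):\ Z_\pm\not\subseteq\tau\}.$$

Subdivide $K(w+\varepsilon u)$ at $Z_-$, or subdivide $K(w-\varepsilon u)$ at $Z_+$. By (1) and (3), both results equal

$$\{\tau:\ \tau\in K(w)\}\ \cup\ \{\tau\cup\{v\}:\ \tau\cup Z\in K(w)\},$$

where $\tau$ ranges over sets containing neither $Z_+$ nor $Z_-$. This proves Step 1, and the same holds for $L$.

**Step 2: two choices of heights.** Fix a generic $u$. For any $w$, the point $w+\varepsilon u$ is generic for small $\varepsilon>0$.

Let $w_0$ be $0$ on the vertices of $K$ and $1$ on the rest of $P$. Its $K$-cells are the faces of $K$, so $K(w_0+\varepsilon u)=K$ by (R). Likewise, $L=L(w)$ for some generic $w$.

Finally, let $h=\sum_i|\ell_i|$. This function is convex, and its maximal domains of linearity in a simplex of $K$ or $L$ are the maximal polytopes of $\mathcal C$ in that simplex. So the $K$-cells and the $L$-cells of $h$ are the same sets, namely the vertex sets of the polytopes of $\mathcal C$. By (R), $K(h+\varepsilon u)=L(h+\varepsilon u)$. By Step 1, this complex is connected by stellar moves to both $K$ and $L$. ∎

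## References

[Al] J. W. Alexander, *The combinatorial theory of complexes*, Ann. of Math. 31 (1930), 292–320.

[AP] K. Adiprasito and I. Pak, *All triangulations have a common stellar subdivision*, arXiv:2404.05930.

[DRS] J. A. De Loera, J. Rambau and F. Santos, *Triangulations: Structures for Algorithms and Applications*, Springer, 2010.

[FK] E. M. Feichtner and D. N. Kozlov, *Incidence combinatorics of resolutions*, Selecta Math. (N.S.) 10 (2004), 37–60.

[FM] E. M. Feichtner and I. Müller, *On the topology of nested set complexes*, Proc. Amer. Math. Soc. 133 (2005), 999–1006.

[Ga] Ś. R. Gal, *Real root conjecture fails for five- and higher-dimensional spheres*, Discrete Comput. Geom. 34 (2005), 269–284.

[IS] I. Izmestiev and J.-M. Schlenker, *On the infinitesimal rigidity of polyhedra with vertices in convex position*, arXiv:0711.1981.

[Li] W. B. R. Lickorish, *Simplicial moves on complexes and manifolds*, Geom. Topol. Monogr. 2 (1999), 299–320.

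[LN] F. H. Lutz and E. Nevo, *Stellar theory for flag complexes*, Math. Scand. 118 (2016), 70–82; arXiv:1302.5197.

[Mo] R. Morelli, *The birational geometry of toric varieties*, J. Algebraic Geom. 5 (1996), 751–782.

[Vo] V. Volodin, *Cubical realizations of flag nestohedra and Gal's conjecture*, arXiv:0912.5478.

[Wł] J. Włodarczyk, *Decomposition of birational toric maps in blow-ups and blow-downs*, Trans. Amer. Math. Soc. 349 (1997), 373–411.
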